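\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\osc}{\operatorname{osc}}

\title{Random hysteresis loops: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci proved that the Glauber dynamics of the Curie--Weiss model with
$N$ spins, driven by a field of coercive amplitude and frequency
$N^{-2/3}$, changes branch with a probability whose limit lies strictly
between $0$ and $1$. We give a short self-contained proof. An integration
by parts reduces the choice of branch to the sign of a quadratic form built
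from the noise. The limit is identified as the probability that a harmonic
oscillator with an added white noise potential fails to be nonnegative.
\end{abstract}

\section{Introduction}

A ferromagnet below its critical temperature has two stable branches of
magnetization as long as the external field is weaker than a coercive value
$h_c$. If the field oscillates slowly with amplitude exactly $h_c$, the
occupied branch touches the unstable one once per period. The deterministic
mean field dynamics survives this contact, but a finite system may be
pushed to the other branch by its own fluctuations.

The dependence of hysteresis loops on the driving frequency $\omega$ was
studied numerically by Rao, Krishnamurthy and Pandit \cite{RKP}. For a
Langevin equation in a double well, Berglund and Gentz \cite{BG1,BG2}
showed that transitions pass from unlikely to likely when the noise
intensity crosses the order $\omega^{3/4}$. With noise $N^{-1/2}$ the
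threshold is $\omega=N^{-2/3}$. Carinci \cite{Ca} treated this threshold
for the Curie--Weiss model and proved that the probability of a transition
converges to a number $p_-\in(0,1)$.

The proof in \cite{Ca}, the only one we know of, shows that the rescaled
magnetization converges to an explosive diffusion with drift $t^2-Y^2$. It
then studies this diffusion: its entrance from $t=-\infty$, the loss of
memory of the initial point, the escape from a separatrix, and the
probabilities of the two outcomes. A further argument follows the
magnetization from the critical scale to a macroscopic distance, and the
estimates in the stable region are quoted from a separate work.

In the present paper we prove the same theorem without the diffusion. Only
the noise is passed to the limit. An identity valid for each path of the
finite system compares the choice of branch with the sign of
\[
 \int (f'^2+t^2f^2)\,dt+\int f^2\,dV ,
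\]
where $V$ is the rescaled noise. The identity needs no bound on the
rescaled magnetization, so we can use it in an almost macroscopic window.
There is then no intermediate scale to analyse, and outside the window one
linear estimate suffices. The borderline case has probability zero by
log-concavity. As a by-product we obtain a variational formula for $p_-$.

The model, the scalings and the use of the martingale central limit theorem
are taken from \cite{Ca}. The link between Riccati inequalities and
positive quadratic forms is classical \cite[Chapter XI]{Har}, and the
Riccati transform for white noise potentials appears already in \cite{Hal}.
Closest to our method is the work of Ram\'{\i}rez, Rider and Vir\'ag
\cite{RRV}, who describe the ground state of the stochastic Airy operator
both by a variational problem and by the explosion of a diffusion. Our
Lemma \ref{lem:form} is modelled on their form bounds. Deducing regularity
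of a Gaussian supremum from log-concavity is a standard device, see
\cite{Bo}, and \cite{BKM} for log-concavity of the Tracy--Widom laws. Lemma
\ref{lem:track} is a pathwise version of familiar tracking estimates, such
as those of \cite{BG1}. Beyond textbook martingale theory, the proof uses
only the two general theorems stated in the Appendix.

\section{Definitions and results}\label{sec:def}

{\bf The model.} Fix $\beta>1$. A configuration $\sigma\in\{-1,1\}^N$ has
magnetization $m_N=N^{-1}\sum_i\sigma(i)$ and energy $-N(m_N^2/2+hm_N)$.
In the Glauber dynamics a spin flips at rate $(1+e^{\beta\Delta})^{-1}$,
where $\Delta$ is the resulting change of energy. The magnetization is then
a Markov process, which jumps from $x$ to $x\pm2/N$ at rate
\begin{equation}\label{rates}
 c^\pm(x,h)=\frac N4(1\mp x)\Big(1\pm\tanh\{\beta(x+h\pm1/N)\}\Big).
\end{equation}

\medskip
{\bf The equilibrium branches.} The macroscopic drift is
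\[
 F(x,h):=-x+\tanh\{\beta(x+h)\}.
\]
It has the sign of $h-G(x)$, where
$G(x):=\beta^{-1}\operatorname{artanh}x-x$. The odd function $G$ decreases
on $[-x_c,x_c]$, with $x_c:=\sqrt{1-1/\beta}$, and increases outside this
interval. The coercive field is $h_c:=-G(x_c)>0$. For $-h_c\le h\le0$ the
zeros of $F(\cdot,h)$ are therefore continuous functions of $h$ satisfying
\begin{equation}\label{order}
 X_-(h)<-x_c<0\le X_0(h)\le x_c\le X_+(h).
\end{equation}
The last two inequalities are equalities for $h=-h_c$ and are strict
otherwise. The drift points towards $X_-$ on the left of $X_0$ and towards
$X_+$ on its right. At a zero $x$ one has $\partial_xF=\beta(x_c^2-x^2)$.

\medskip
{\bf The limit functional.} For a c\`adl\`ag path $V$ and a Lipschitz
function $g$, integrals are understood pathwise:
\[
 \int_u^v g\,dV:=g(v)V(v)-g(u)V(u)-\int_u^v g'V\,dt .
\]
Put $Q(f):=\int_\R(f'^2+t^2f^2)\,dt$ and
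\begin{equation}\label{R}
 R(V):=\sup\Big\{-\int_\R f^2\,dV\ :\ f\text{ Lipschitz with compact
 support},\ Q(f)\le1\Big\}.
\end{equation}
Throughout, $w$ is a two-sided standard Brownian motion, and the constants
are those of \cite{Ca}:
\begin{equation}\label{const}
 \mu:=\Big(\frac2{\beta h_cx_c}\Big)^{1/4},\qquad
 \nu:=\beta x_c\mu,\qquad \xi:=\frac{2\mu\nu^2}\beta .
\end{equation}
The inequality $\sqrt\xi\,R(w)\le1$ says that the quadratic form of
$-d^2/dt^2+t^2+\sqrt\xi\,w'(t)$ is nonnegative.

\medskip
{\bf The main theorem.} Let $h(s):=-h_c\cos s$ and $h_N(t):=h(N^{-2/3}t)$.
We write $\p_N$ for the law of the process $m_N(t)$,
$t\in N^{2/3}[-\frac\pi2,\frac\pi2]$, with rates $c^\pm(x,h_N(t))$ and
initial value $m_N^0$. For a set of times $I$ let
\[
 \mathcal H^\pm_\gamma(I):=\Big\{\sup_{t\in I}
 |m_N(t)-X_\pm(h_N(t))|\le N^{-1/2+\gamma}\Big\}.
\]

\begin{thm}[Main theorem]\label{thm:main}
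The number $p_-:=\p\{\sqrt\xi\,R(w)>1\}$ belongs to $(0,1)$. Set
$p_+:=1-p_-$. Let $0<\gamma<\frac12$, $\gamma'>\gamma$ and
$0<\eta\le\frac\pi2$. If $|m_N^0-X_+(0)|\le N^{-1/2+\gamma}$, then
\begin{align}
 \lim_{N\to\infty}\p_N\Big\{\mathcal H^+_{\gamma'}
 \big(N^{2/3}[-\tfrac\pi2,-\eta]\big)\Big\}&=1,\label{main1}\\
 \lim_{N\to\infty}\p_N\Big\{\mathcal H^\pm_{\gamma}
 \big(N^{2/3}[\eta,\tfrac\pi2]\big)\Big\}&=p_\pm.\label{main2}
\end{align}
\end{thm}

\begin{remark}
This is the main theorem of \cite{Ca}, with a formula for $p_-$ added. The
condition $\gamma<\frac12$ is not written there, but it is necessary. For
$\gamma\ge\frac12$, \eqref{main1} is trivial and \eqref{main2} is false.
Indeed, if $\gamma>\frac12$, both events in \eqref{main2} are certain for
large $N$. If $\gamma=\frac12$, then $m_N^0$ may have a negative limit, and
by Lemmas \ref{lem:noise} and \ref{lem:track} the lower branch is then
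chosen with probability tending to one.
\end{remark}

\section{Outline of proof}\label{sec:outline}

The letters $c,C$ denote positive constants that do not depend on $N$ and
may change from line to line. We write $\p$ for all probabilities.

\medskip
{\bf The equation of motion.} Set $\omega:=N^{-2/3}$ and pass to the slow
time $s\in[-\frac\pi2,\frac\pi2]$:
\[
 x_N(s):=m_N(s/\omega),\qquad x_\pm(s):=X_\pm(h(s)),\qquad
 x_0(s):=X_0(h(s)).
\]
From \eqref{rates} we have $c^++c^-\le N$ and, uniformly in $x$ and $h$,
\[
 \Big|\frac2N(c^+-c^-)-F\Big|\le\frac\beta N,\qquad
 \frac4{N^2}(c^++c^-)=\frac2N\big(1-x\tanh\{\beta(x+h)\}\big)+O(N^{-2}).
\]
Hence
\begin{equation}\label{eom}
 dx_N=\omega^{-1}F(x_N,h(s))\,ds+d\zeta,\qquad \zeta=M+A,\qquad
 |A'|\le\frac\beta{N\omega},
\end{equation}
where $M$ is a martingale with jumps $\pm2/N$ and predictable bracket
\begin{equation}\label{bracket}
 d\langle M\rangle=\frac2{N\omega}
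 \Big(1-x_N\tanh\{\beta(x_N+h(s))\}+O(N^{-1})\Big)\,ds .
\end{equation}

\medskip
{\bf Scalings.} At $(x_c,-h_c)$ we have $F=\partial_xF=0$, $\partial_hF=1$
and $\partial_x^2F=-2\beta x_c$. Thus
\begin{equation}\label{taylor}
 F(x,h(s))=\frac{h_c}2s^2-\beta x_c(x-x_c)^2+O\big(|s|^3+|x-x_c|^3\big).
\end{equation}
In the variables $t=N^{1/3}s/\mu$ and $Y=\nu N^{1/3}(x_N-x_c)$, the leading
part of the drift becomes $t^2-Y^2$ and the noise has variance close to
$\xi$ per unit time.

\medskip
{\bf The three steps.} The critical region is the box $|s|\le\delta^2$,
$|x-x_c|\le\delta$, where $\delta=\delta_N$ satisfies
\begin{equation}\label{delta}
 \delta_N\to0,\qquad \delta_N\ge N^{-1/12}.
\end{equation}
The entrance into the box and the two outcomes are described by
\begin{gather*}
 \mathcal A_N:=\Big\{x_N(-\delta^2)\ge x_c,\ \
 \sup_{|s|\le\delta^2}x_N(s)\le x_c+\delta\Big\},\\
 \mathcal E_N^+:=\big\{x_N(\delta^2)\ge x_c\big\},\qquad
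 \mathcal E_N^-:=\Big\{\inf_{|s|\le\delta^2}x_N(s)<x_c-\delta\Big\}.
\end{gather*}

\begin{prop}\label{prop:crit}
If $\delta_N$ satisfies \eqref{delta} and $\p\{\mathcal A_N\}\to1$, then
\[
 \liminf_{N\to\infty}\p\{\mathcal E_N^+\}\ge\p\{\sqrt\xi\,R(w)<1\},\qquad
 \liminf_{N\to\infty}\p\{\mathcal E_N^-\}\ge\p\{\sqrt\xi\,R(w)>1\}.
\]
\end{prop}

\begin{prop}\label{prop:law}
On $(0,\infty)$ the function $r\mapsto\p\{R(w)\le r\}$ is continuous and
takes values in $(0,1)$.
\end{prop}

\begin{prop}\label{prop:far}
Let $m_N^0$ be as in Theorem \ref{thm:main} and put
$r_N:=N^{-1/2}\log^2N$. There are events $\mathcal G_N$ with
$\p\{\mathcal G_N\}\to1$ and a sequence $\delta=\delta_N$ satisfying
\eqref{delta} such that, for large $N$, on $\mathcal G_N$:
\begin{itemize}
\item[(a)] $|x_N-x_+|\le N^{-1/2+\gamma}+r_N$ on $[-\frac\pi2,-\delta^2]$;
\item[(b)] $\mathcal A_N$ occurs;
\item[(c)] if $\mathcal E_N^\pm$ occurs, then $|x_N-x_\pm|\le r_N$ on
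$[2\delta^2,\frac\pi2]$.
\end{itemize}
\end{prop}

These are proved in Sections \ref{sec:crit}, \ref{sec:law} and
\ref{sec:far}, and combined in Section \ref{sec:concl}.

\section{Dynamics in the critical region}\label{sec:crit}

Let $R_T(V)$ be the supremum in \eqref{R} restricted to functions supported
in $[-T,T]$. It depends only on the increments of $V$ in $[-T,T]$, and
$0\le R_T\uparrow R$. For compactly supported $f$,
\begin{equation}\label{basic}
 -\int f^2\,dV=2\int ff'V\,dt,\qquad
 \int f^2\,dt=-2\int tff'\,dt\le Q(f).
\end{equation}
Consequently $|R_T(V)-R_T(\tilde V)|\le2\sup_{[-T,T]}|V-\tilde V|$. Since
$H^1(-T,T)$ is separable, the suprema defining $R_T$ and $R$ can be taken
over countable families of functions that do not depend on $V$.

We begin with two deterministic lemmas. Write
$Q_b(f):=\int_{-b}^b(f'^2+t^2f^2)\,dt$.

\begin{lemma}\label{lem:ricc}
Let $q\ge1$, and let $Y,V$ be c\`adl\`ag paths on $[-b,b]$ such that
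$dY=D\,dt+dV$ with $D$ bounded.
\begin{itemize}
\item[(i)] If $D\le qt^2-Y^2/q$ a.e., then $R_b(V)\le q$.
\item[(ii)] If $D\ge t^2/q-qY^2$ a.e.\ and $Y(-b)\ge0\ge Y(b)$, then some
positive Lipschitz function $f$ on $[-b,b]$ satisfies
$-\int_{-b}^bf^2\,dV\ge Q_b(f)/q$.
\end{itemize}
\end{lemma}

\begin{proof}
For every Lipschitz $f$,
\begin{equation}\label{identity}
 -\int_{-b}^bf^2\,dV=\int_{-b}^b\big(Df^2+2ff'Y\big)\,dt
 -\big[f^2Y\big]_{-b}^b .
\end{equation}
For (i), take $f(\pm b)=0$ and use $2ff'Y\le qf'^2+f^2Y^2/q$. The right
side of \eqref{identity} is then at most $qQ_b(f)$. For (ii), take
$f(t):=\exp\{q\int_0^tY\,du\}$, so that $f'=qYf$. The boundary term
$-[f^2Y]_{-b}^b$ is nonnegative, and the integrand is at least
$(t^2/q+qY^2)f^2=(t^2f^2+f'^2)/q$.
\end{proof}

The function in (ii) does not vanish at $\pm b$, so we have to cut it off.
For an integer $T\ge0$ define
\[
 \theta_T(V):=\sup_{k\in\mathbb Z,\ |k|\ge T}
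 \frac{\osc_{[k-2,k+2]}V}{1+|k|},
\]
where $\osc_JV:=\sup_JV-\inf_JV$.

\begin{lemma}\label{lem:form}
There is an absolute constant $C$ such that, for every c\`adl\`ag path $V$
on $\R$:
\begin{itemize}
\item[(i)] $R(V)\le C\theta_0(V)$;
\item[(ii)] if $T\ge1$ is an integer, $b\ge T+1$ and $f$ is Lipschitz on
$[-b,b]$, then
\[
 -\int_{-b}^bf^2\,dV\le
 \Big[\Big(1+\frac2T\Big)R_{T+1}(V)+C\theta_T(V)\Big]\,Q_b(f).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be a closed interval with length in $[1,2]$ and let $g$ be
Lipschitz. Subtracting from $V$ its value at the left end of $J$, we get
\[
 \Big|\int_Jg\,dV\Big|\le\osc_JV\,\Big(\sup_J|g|+\int_J|g'|\,dt\Big)
 \le\osc_JV\int_J(|g|+2|g'|)\,dt .
\]
The interval $J$ contains an integer $k$. Then $J\subset[k-2,k+2]$, and
$1+|k|\le3(1+|t|)$ on $J$. Any compact interval $I\subset\{|t|\ge T\}$ of
length at least one can be divided into such intervals, so
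\begin{equation}\label{gbound}
 \Big|\int_Ig\,dV\Big|\le6\,\theta_T(V)\int_I(1+|t|)(|g|+|g'|)\,dt .
\end{equation}
For $T=0$ and $g=f^2$, the last integral is at most
$C\int(f'^2+(1+t^2)f^2)\,dt$. With \eqref{basic} this gives (i).

For (ii), let $\chi(t):=\min\{1,(T+1-|t|)_+\}$ and write $f^2=(\chi f)^2+g$
with $g:=(1-\chi^2)f^2$. For $|t|\ge T$ we have
\begin{equation}\label{amgm}
 f^2+2|ff'|\le\frac2{|t|}\,(f'^2+t^2f^2).
\end{equation}
Since $((\chi f)')^2\le f'^2+(f^2+2|ff'|)\mathbf 1_{|t|\ge T}$, it follows
that $Q(\chi f)\le(1+2/T)Q_b(f)$. Therefore
\[
 -\int(\chi f)^2\,dV\le(1+2/T)\,R_{T+1}(V)\,Q_b(f).
\]
The function $g$ vanishes on $[-T,T]$, and $|g|+|g'|\le3f^2+2|ff'|$. By
\eqref{gbound} on $[-b,-T]$ and $[T,b]$, and by \eqref{amgm}, we get
$|\int_{-b}^bg\,dV|\le C\theta_T(V)Q_b(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
\emph{Step I: the rescaled noise.} Put $s(t):=\mu N^{-1/3}t$ and
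$b:=\delta^2N^{1/3}/\mu$. Then $s(\pm b)=\pm\delta^2$, and $b\to\infty$ by
\eqref{delta}. Let $\tau$ be the first $t\in[-b,b]$ with
$|x_N(s(t))-x_c|>\delta$, and let $\tau:=b$ if there is none. After $\tau$
we continue the path with zero drift, using a Brownian motion $B$
independent of the spins. That is, for $|t|\le b$,
\begin{align*}
 V_N(t)&:=\nu N^{1/3}\big[\zeta(s(t\wedge\tau))-\zeta(-\delta^2)\big]
 +\sqrt\xi\,\big[B(t)-B(t\wedge\tau)\big],\\
 Y(t)&:=\nu N^{1/3}\big[x_N(s(t\wedge\tau))-x_c\big]
 +V_N(t)-V_N(t\wedge\tau).
\end{align*}
We extend $V_N$ by constants outside $[-b,b]$. By \eqref{eom},
\[
 dY=D\,dt+dV_N,\qquad
 D(t):=\mu\nu N^{2/3}F\big(x_N(s(t)),h(s(t))\big)\mathbf 1_{t<\tau}.
\]
For $t<\tau$, \eqref{taylor} and \eqref{const} give
$|D-(t^2-Y^2)|\le C\delta(t^2+Y^2)$. Hence, for large $N$ and
$q:=(1-C\delta)^{-1}\to1$,
\begin{equation}\label{D}
 t^2/q-qY^2\le D\le qt^2-Y^2/q\qquad\text{on }[-b,\tau).
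\end{equation}

On $[-b,b]$ the path $V_N$ is the sum of a function with Lipschitz constant
$O(N^{-1/3})$ and a martingale with jumps $O(N^{-2/3})$. The bracket of
this martingale grows at rate $\xi+O(\delta)$, by \eqref{bracket} and
$1-x_c^2=1/\beta$. Theorem \ref{thm:clt}, applied to the increments on
$[-T,T]$, and the continuity of $R_T$ give
\begin{equation}\label{conv}
 R_T(V_N)\to\sqrt\xi\,R_T(w)\quad\text{in law, for each fixed }T.
\end{equation}
By Doob's $L^2$ inequality, $\E(\osc_JV_N)^2\le C(|J|+N^{-2/3}|J|^2)$ for
every interval $J$. Thus, for $T\ge1$,
\begin{equation}\label{doob}
 \E\,\theta_T(V_N)^2\le\sum_{|k|\ge T}\frac C{(1+|k|)^2}\le\frac CT,
 \qquad \p\{\osc_{[-b,b]}V_N>b\}\to0 .
\end{equation}

\emph{Step II: the event $\mathcal E_N^-$.} On
$\mathcal A_N\setminus\mathcal E_N^-$ we have $\tau=b$. By \eqref{D} and
Lemma \ref{lem:ricc}(i), $R_T(V_N)\le q$ for all $T\le b$. So \eqref{conv}
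yields
\[
 \limsup_{N\to\infty}\p\{(\mathcal E_N^-)^c\}
 \le\p\{\sqrt\xi\,R_T(w)\le1\}.
\]
As $T\to\infty$ the right side decreases to $\p\{\sqrt\xi\,R(w)\le1\}$.

\emph{Step III: the event $\mathcal E_N^+$.} Suppose that
$\mathcal A_N\setminus\mathcal E_N^+$ occurs and that
$\osc_{[-b,b]}V_N\le b$. We check the hypotheses of Lemma
\ref{lem:ricc}(ii). First, $Y(-b)\ge0$. If $\tau=b$, then $Y(b)<0$ and
\eqref{D} applies. If $\tau<b$, the box is left from below, so for large
$N$
\[
 Y(\tau)<-\nu N^{1/3}\delta=-\mu\nu b/\delta\le-2b .
\]
Then $Y\le-b$ on $[\tau,b]$. Hence $Y(b)<0$, and the lower bound in
\eqref{D} extends to $[\tau,b]$, where $D=0$. In both cases Lemmas
\ref{lem:ricc}(ii) and \ref{lem:form}(ii) give, for integers
$1\le T\le b-1$,
\[
 1/q\le(1+2/T)\,R_{T+1}(V_N)+C\theta_T(V_N).
\]
By \eqref{doob}, the last term exceeds $T^{-1/4}$ with probability at most
$CT^{-1/2}$. Using \eqref{conv} and $R_{T+1}\le R$, we obtain
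\[
 \limsup_{N\to\infty}\p\{(\mathcal E_N^+)^c\}\le
 \p\big\{(1+2/T)\sqrt\xi\,R(w)\ge1-T^{-1/4}\big\}+CT^{-1/2}.
\]
As $T\to\infty$ the right side tends to $\p\{\sqrt\xi\,R(w)\ge1\}$.
\end{proof}

\section{Law of the limit functional}\label{sec:law}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Let $\Phi(r):=\p\{R(w)\le r\}$. For $f\not\equiv0$ the variable
$-\int f^2\,dw$ is Gaussian with variance $\int f^4\,dt>0$. Hence
$\Phi(r)<1$ for every $r$.

Fix $\epsilon>0$. The events $\{\osc_{[k,k+1]}w\le\epsilon(1+|k|)\}$,
$k\in\mathbb Z$, are independent and have positive probability. The
probabilities of their complements are summable, by Chebyshev's inequality.
So their intersection has positive probability. On it
$\theta_0(w)\le12\epsilon$, and $R(w)\le C\epsilon$ by Lemma
\ref{lem:form}(i). Thus $\Phi(r)>0$ for every $r>0$.

Finally, $R(w)=\sup_{i\ge1}Z_i$ for a centered Gaussian sequence $(Z_i)$.
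Write $(Z_1,\dots,Z_n)$ in law as the image of a standard Gaussian vector
of $\R^n$ under a matrix $L$. The set $\{(z,r):\max_{i\le n}(Lz)_i\le r\}$
is convex. Theorem \ref{thm:prekopa}, applied to its indicator times the
Gaussian density of $z$, shows that $r\mapsto\p\{\max_{i\le n}Z_i\le r\}$
is log-concave. So is its pointwise limit $\Phi$. Hence $\log\Phi$ is a
finite concave function on $(0,\infty)$, and it is continuous there.
\end{proof}

\section{Behavior outside the critical region}\label{sec:far}

Put $\rho:=3N^{-1/2}\log N$ and
\[
 \mathcal G_N:=\big\{|\zeta(s)-\zeta(s')|\le\rho
 \text{ whenever }|s-s'|\le\omega\big\}.
\]
After the next lemma, all the arguments of this section are deterministic.

\begin{lemma}\label{lem:noise}
For any initial values, $\p\{\mathcal G_N\}\to1$.
\end{lemma}

\begin{proof}
For $\lambda\in\{\sqrt N,-\sqrt N\}$ and fixed $s_0$, the process
\[
 \exp\Big\{\lambda(M(s)-M(s_0))-\frac1\omega\int_{s_0}^s\sum_\pm
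 c^\pm(x_N(u),h(u))\Big(e^{\pm2\lambda/N}-1\mp\frac{2\lambda}N\Big)du\Big\}
\]
is a martingale of mean one. For $N\ge4$ the integrand is at most $4$,
because $c^++c^-\le N$ and $e^y-1-y\le y^2$ for $|y|\le1$. The maximal
inequality gives
\[
 \p\Big\{\sup_{s_0\le s\le s_0+2\omega}|M(s)-M(s_0)|\ge\rho/3\Big\}
 \le2e^8/N .
\]
Sum over the $O(N^{2/3})$ points $s_0=-\frac\pi2+k\omega$ of the time
interval. It remains to note that $A$ varies by at most $\beta/N\le\rho/3$
in a time $\omega$, for large $N$.
\end{proof}

\begin{lemma}\label{lem:track}
Let $X$ be $x_+$ or $x_-$. Let $S\subset[-\frac\pi2,\frac\pi2]$ and
$K\subset[-1,1]$ be closed intervals with $X(S)\subset K$ and
$x_0(S)\cap K=\emptyset$. There are $c,C>0$ such that, for large $N$, the
following holds on $\mathcal G_N$. If $s_0\in S$ and $x_N(s_0)\in K$, then
\[
 |x_N(s)-X(s)|\le e^{-c(s-s_0)/\omega}\,|x_N(s_0)-X(s_0)|+C\rho
 \qquad\text{for all }s\in S,\ s\ge s_0 .
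\]
\end{lemma}

\begin{proof}
Let $K'$ be a closed $\epsilon$-neighborhood of $K$ in $[-1,1]$ that still
avoids $x_0(S)$. For $s\in S$, the point $X(s)$ is the only zero of
$F(\cdot,h(s))$ in $K'$, and $\partial_xF<0$ at this zero. So $X$ is
Lipschitz on $S$, and
\[
 F(x,h(s))=-a(x,s)\,(x-X(s))\qquad\text{on }K'\times S,
\]
with $a$ continuous and positive. By compactness $a\ge c>0$.

Take $s\in S$, $s\ge s_0$, such that $x_N\in K'$ on $[s_0,s)$. For
$s_0\le u\le s$ set
\[
 \phi(u):=\exp\Big\{-\frac1\omega\int_u^sa(x_N(v),v)\,dv\Big\}
 \le e^{-c(s-u)/\omega}.
\]
The function $\phi$ increases to $\phi(s)=1$. Variation of constants in
\eqref{eom} gives
\begin{equation}\label{voc}
 x_N(s)=\phi(s_0)x_N(s_0)+\int_{s_0}^sX\,d\phi+\int_{s_0}^s\phi\,d\zeta .
\end{equation}
If $0\le v-u\le\omega$, then on $\mathcal G_N$
\[
 \Big|\int_u^v\phi\,d\zeta\Big|=\Big|\phi(u)(\zeta(v)-\zeta(u))
 +\int_u^v(\zeta(v)-\zeta)\,d\phi\Big|\le\rho\,\phi(v).
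\]
Cutting $[s_0,s]$ at the points $s-k\omega$, we see that the last term of
\eqref{voc} is at most $\rho/(1-e^{-c})$ in absolute value. The first two
terms form a convex combination of points of $K$. Hence $x_N(s)\in K'$ when
$N$ is large. In particular $s$ cannot be the first exit time from $K'$, so
\eqref{voc} holds for all $s\ge s_0$ in $S$. The claim now follows from
\[
 \int_{s_0}^sX\,d\phi=X(s)-\phi(s_0)X(s_0)-\int_{s_0}^s\phi\,dX,\qquad
 \Big|\int_{s_0}^s\phi\,dX\Big|\le C\omega\le C\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
We first prove (a)--(c) for a fixed small $\delta>0$, with constants that
may depend on $\delta$. We work on $\mathcal G_N$ with $N$ large, so that
$C\rho\le r_N$. By \eqref{taylor}, both $x_0(s)$ and $x_+(s)$ are
$x_c+O(|s|)$. Hence, for small $\delta$,
\begin{equation}\label{box}
 x_c-\delta/2<x_0(s)\le x_+(s)<x_c+\delta/2\qquad
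 \text{for }|s|\le2\delta^2 .
\end{equation}

(a) Apply Lemma \ref{lem:track} with $X=x_+$, $S=[-\frac\pi2,-\delta^2]$
and $K=[x_c,1]$. Here $m_N^0\in K$ because $\gamma<\frac12$.

(b) By (a), \eqref{order} and \eqref{box}, we have
$x_c<x_N(-\delta^2)<x_c+\delta/2$. By \eqref{box}, $F(x,h(s))\le-c$ for
$x\ge x_c+\delta/2$ and $|s|\le\delta^2$. Suppose that
$x_N(s)>x_c+\delta$ for some $|s|\le\delta^2$. Let $s'\le s$ be the last
time at which $x_N$ jumps from $[-1,x_c+\delta/2]$ to its complement. Then
\eqref{eom} gives
\[
 \frac\delta2-\frac2N\le x_N(s)-x_N(s')\le
 -c\,\frac{s-s'}\omega+\rho\Big(1+\frac{s-s'}\omega\Big)\le\rho,
\]
which is false for large $N$.

(c) On $\mathcal E_N^+$, apply Lemma \ref{lem:track} with $X=x_+$,
$S=[\delta^2,\frac\pi2]$, $K=[x_c,1]$ and $s_0=\delta^2$. The exponential
term is smaller than $\rho$ for $s\ge2\delta^2$. On $\mathcal E_N^-$, apply
it with $X=x_-$, $S=[-\delta^2,2\delta^2]$ and $K=[-1,x_c-\delta]$,
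starting from a time $s_0\le\delta^2$ at which $x_N\in K$. This gives
$|x_N(2\delta^2)-x_-(2\delta^2)|\le C\rho$, so $x_N(2\delta^2)\le-x_c$ by
\eqref{order}. Apply it once more with $S=[2\delta^2,\frac\pi2]$ and
$K=[-1,-x_c]$.

We have shown that for each integer $j\ge j_0$ there is a deterministic
$N_j$ such that (a)--(c) hold on $\mathcal G_N$, with $\delta=1/j$, for all
$N\ge N_j$. Take $\delta_N:=1/j$, where $j$ is the largest integer in
$[j_0,N^{1/12}]$ with $N_j\le N$. This sequence satisfies \eqref{delta}.
\end{proof}

\section{Conclusion of the proof}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:law}, $p_-\in(0,1)$ and
$\p\{\sqrt\xi\,R(w)<1\}=p_+$. Take $\delta_N$ from Proposition
\ref{prop:far}. For large $N$ we have $2\delta_N^2\le\eta$,
$r_N\le N^{-1/2+\gamma}$ and $2N^{-1/2+\gamma}\le N^{-1/2+\gamma'}$. So (a)
gives \eqref{main1}. By (b), Proposition \ref{prop:crit} applies. Together
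with (c) it gives
\[
 \liminf_{N\to\infty}\p_N\Big\{\mathcal H^\pm_\gamma
 \big(N^{2/3}[\eta,\tfrac\pi2]\big)\Big\}\ge
 \liminf_{N\to\infty}\p\{\mathcal E_N^\pm\cap\mathcal G_N\}\ge p_\pm .
\]
The two events on the left are disjoint for large $N$, since
$x_+-x_->2x_c$ and $\gamma<\frac12$. As $p_++p_-=1$, this proves
\eqref{main2}.
\end{proof}

\appendix
\section{Appendix}

We state the two general results used above. The first is a special case of
\cite[Theorem 7.1.4]{EK}, and the second is \cite[Theorem 6]{Pr}.

\begin{thm}[Martingale central limit theorem]\label{thm:clt}
Let $M_n$ be square integrable c\`adl\`ag martingales on a compact interval
$[0,\ell]$, with $M_n(0)=0$ and with jumps bounded by constants that tend
to zero. Suppose that the predictable brackets are continuous and that
$\langle M_n\rangle_t\to\xi t$ in probability for each $t$. Then $M_n$
converges in law to $\sqrt\xi\,w$ in the Skorohod topology.
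\end{thm}

Since the limit has continuous paths, $\Psi(M_n)$ then converges in law to
$\Psi(\sqrt\xi\,w)$ for every measurable functional $\Psi$ that is
continuous in the uniform norm.

\begin{thm}[Pr\'ekopa]\label{thm:prekopa}
If $\psi:\R^n\times\R\to[0,\infty)$ is log-concave, then so is
$r\mapsto\int_{\R^n}\psi(z,r)\,dz$.
\end{thm}

\end{document}
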